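\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exms}[subsection]{Examples}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\op{\mathrm{op}}
\def\Sg{\Sigma}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title{On the torsion in the homology of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 20M50, 55R35; Secondary 16E30, 18G15, 68Q15}
\keywords{Finite monoid, classifying space, torsion, Poincar\'e series, linear space}

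\begin{abstract}We determine which sequences of finite abelian groups occur as the torsion subgroups of the homology groups $H_n(M)$, $n\geq2$, of a finite monoid $M$. They are the torsion subgroups of the cokernels of integer matrices whose entries can be computed in space $O(n)$. In particular, there is a finite monoid with $H_n(M)=\ZZ/n$ for all $n\geq1$, and the sets of torsion primes of finite monoids are exactly the recursively enumerable sets of primes. The same construction gives a finite monoid with transcendental Poincar\'e series over every field.\end{abstract}

\maketitle

\section*{Introduction.}

The homology of a finite group $G$ obeys two basic finiteness laws. It is annihilated in positive degrees by the order of $G$, so that only finitely many primes occur in its torsion. Moreover, its Poincar\'e series over any field is rational, by the finite generation theorem of Evens and Venkov, see \cite{Ev}.

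The homology $H_*(M)=H_*(BM;\ZZ)$ of a finite monoid is much less well understood. McDuff \cite{Mc} showed that infinite monoids realize all connected homotopy types. Fiedorowicz \cite{Fi} exhibited a monoid with five elements whose classifying space is a $2$-sphere, and raised the problem of realizing finite complexes by finite monoids. For \emph{regular} finite monoids, Nico \cite{Ni} bounded the global dimension of the monoid algebra over all fields whose characteristic does not divide the order of a subgroup. These monoids thus have finitely many torsion primes and finite-dimensional rational homology. Further examples and computations are due to Steinberg \cite{St} and to Sweeney \cite{Sw}; the latter found finite monoids with large torsion and with exponentially growing Betti numbers. As far as we know, it has remained open what the homology of a single finite monoid can look like as the degree goes to infinity, and in particular whether either of the two finiteness laws survives.

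In this paper, we solve this problem for the torsion part of the homology. The bar construction imposes an evident restriction: the torsion of $H_n(M)$ is that of the cokernel of an integer matrix of exponential size, each entry of which can be computed in space $O(n)$. We prove that \emph{there is no other restriction} in degrees $n\geq2$. More precisely, for any such sequence of square matrices $P_n$ we construct a finite monoid without non-trivial subgroups such that
$$H_n(M)\cong\coker P_n\oplus\ker P_{n-1}.$$
Both finiteness laws therefore fail. Our information on the free part is less complete: we obtain a large supply of Betti sequences, but we do not characterize them.

The closest earlier results concern loop spaces and local rings. Anick \cite{An1} answered the question of Serre by constructing irrational Poincar\'e series, and later encoded Diophantine equations in such series \cite{An2}. Anick \cite{An3} and Avramov \cite{Av} found finite complexes whose loop space homology has torsion of all orders. We take from this work the idea that a small nilpotent algebra can encode, through its bar construction, systems of linear equations between words of arbitrary length. In those examples the groups of interest are embedded in a much larger homology. Here we have to work with monoids instead of algebras, and we arrange that all auxiliary terms cancel. The other ingredients are the rectangular bands which underlie the examples of \cite{Fi,St,Sw}, change of rings along an idempotent ideal \cite{Ni,APT}, Sch\"utzenberger's recognizable series \cite{BR}, and Higman's linearization of matrices \cite{Hi}.

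The paper is organized as follows. Section 1 contains the statements (Theorems \ref{torsion} and \ref{main}), their corollaries and some examples. In Section 2, we show that certain Tor-groups over finite categories are homology groups of finite monoids. In Section 3, we realize in this way the kernels and cokernels of matrices defined by finite automata. Section 4 passes from finite automata to Turing machines, and Section 5 completes the proofs.

\section{Matrices computable in linear space.}

A finite monoid is called \emph{aperiodic} if all subsemigroups which are groups are trivial. We write $\tors A$ for the torsion subgroup of an abelian group $A$. Matrices act on column vectors.

\begin{dfn}\label{space}A sequence $(P_n)_{n\geq2}$ of integer matrices is \emph{computable in linear space} if
\begin{enumerate}
\item[(i)]there is an integer $q\geq2$ such that $P_n$ is square of size $q^n$ for all $n$;
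\item[(ii)]there is a deterministic Turing machine which, given $n$ in unary and indices $0\leq u,v<q^n$ in binary, computes the entry $P_n(u,v)$ in binary using $O(n)$ tape cells, output included.
\end{enumerate}\end{dfn}

\begin{rmk}The entries of $P_n$ are bounded by $2^{O(n)}$. Condition (i) is a normalization. A smaller square matrix may be enlarged by an identity block, which changes neither its kernel nor its cokernel. A rectangular matrix may be enlarged by zero rows and columns, which does not change the torsion of its cokernel.\end{rmk}

\begin{thm}\label{torsion}For a sequence $(T_n)_{n\geq2}$ of finite abelian groups, the following properties are equivalent:
\begin{enumerate}
\item[(i)]there is a finite aperiodic monoid $M$ with $\tors H_n(M)\cong T_n$ for all $n\geq2$;
\item[(ii)]there is a finite monoid $M$ with $\tors H_n(M)\cong T_n$ for all $n\geq2$;
\item[(iii)]there is a finite category $\CC$ with $\tors H_n(B\CC)\cong T_n$ for all $n\geq2$;
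\item[(iv)]there is a sequence $(P_n)$, computable in linear space, with $\tors\coker P_n\cong T_n$ for all $n\geq2$.
\end{enumerate}\end{thm}

The essential implication is a consequence of the following realization theorem, in which $\ker P_1$ is to be read as $0$.

\begin{thm}\label{main}For every sequence $(P_n)_{n\geq2}$ computable in linear space, there is a finite aperiodic monoid $M$ such that $H_1(M)=0$ and
$$H_n(M)\cong\coker P_n\oplus\ker P_{n-1}\qquad\text{for all }n\geq2.$$\end{thm}

Both theorems are proved in Section 5. We first draw some consequences. A prime $p$ will be called a \emph{torsion prime} of $M$ if some $H_n(M)$ has an element of order $p$.

\begin{cor}A set of primes is the set of torsion primes of a finite monoid if and only if it is recursively enumerable.\end{cor}

\begin{proof}The groups $H_n(M)$ can be computed from the multiplication table, so the condition is necessary. Conversely, take a Turing machine which lists the given set in binary, at most one prime being completed at each step and none in the first step. Let $m_n$ be the last prime listed during the first $n$ steps, and put $m_n=1$ if there is none. This number can be computed in space $O(n)$. Theorem \ref{main}, applied to $P_n=\mathrm{diag}(m_n,1,\dots,1)$, gives a monoid with $H_1(M)=0$ and $H_n(M)\cong\ZZ/m_n$ for $n\geq2$.\end{proof}

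\begin{cor}\label{betti}Let $(e_n)_{n\geq2}$ be natural numbers whose binary expansions can be written down in space $O(n)$, and put $e_0=e_1=0$. Then there is a finite aperiodic monoid $M$ such that $H_n(M)$ is free of rank $e_n+e_{n-1}$ for all $n\geq1$.

In particular, there is a finite monoid whose Poincar\'e series is transcendental over every field of coefficients.\end{cor}

\begin{proof}Choose $q\geq2$ with $e_n\leq q^n$ for all $n$, and let $P_n$ be diagonal with $e_n$ zeros followed by ones. For the second assertion, let $e_n$ $(n\geq2)$ be $1$ if $n$ is a power of $2$, and $0$ otherwise. For any field $F$ we then get
$$\sum_{n\geq0}\dim_FH_n(M;F)\,t^n=1+(1+t)\sum_{j\geq1}t^{2^j}.$$
This series has the unit circle as natural boundary, so it is not algebraic.\end{proof}

\begin{exms}(a) For $P_n=\mathrm{diag}(n,1,\dots,1)$ we obtain a finite aperiodic monoid with $H_n(M)\cong\ZZ/n$ for every $n\geq1$.\vspace{1ex}

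(b) Let $E\subseteq\{2,3,\dots\}$ be any set for which the question whether $n\in E$ can be decided in space $O(n)$, for instance the set of primes. Then there is a finite monoid whose reduced homology is $\ZZ/2$ in the degrees belonging to $E$, and zero in all other degrees.\vspace{1ex}

(c) Let $P_n$ be the matrix of size $2^n$ with entries $2$ on the diagonal, $-1$ just above it, and $0$ elsewhere. The resulting monoid has $H_n(M)$ cyclic of order $2^{2^n}$ for $n\geq2$. Doubly exponential growth is the fastest possible. Indeed, the columns of the bar differential $\ZZ[M^{n+1}]\to\ZZ[M^n]$ have $\ell^1$-norm at most $n+2$, so Hadamard's inequality gives $|\tors H_n(M)|\leq(n+2)^{|M|^n}$.\end{exms}

\begin{rmk}The free summands produced by Theorem \ref{main} come in pairs of adjacent degrees. We do not know, for instance, whether there is a finite monoid whose reduced rational homology is one-dimensional in prime degrees and zero otherwise.\end{rmk}

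\section{Rectangular bands and Tor-groups.}

In this section, we reduce the construction of monoids to a computation of Tor-groups. A left (resp. right) module over a finite category $\CC$ is a covariant (resp. contravariant) functor from $\CC$ to abelian groups. Equivalently, it is a module over the category ring $\ZZ\CC$. This ring has the morphisms of $\CC$ as a basis, the product of non-composable morphisms being zero.

For a non-empty finite set $A$, let $IA$ denote the kernel of the augmentation $\ZZ[A]\to\ZZ$. Notice that $I$ takes constant maps to zero.

\begin{prp}\label{band}Let $\CC$ be a non-empty finite category, and let $A$ (resp. $B$) be a covariant (resp. contravariant) functor from $\CC$ to non-empty finite sets. Then there is a finite monoid $M$ with $H_1(M)=0$ and
$$H_n(M)\cong\Tor^{\CC}_{n-2}(IB,IA)\qquad\text{for all }n\geq2.$$
If all endomorphism monoids of $\,\CC$ are aperiodic, then so is $M$.\end{prp}

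\begin{proof}Choose a base point in each of the sets $A(c)$ and $B(c)$; no naturality is required. Form the wedges $X=\bigvee_cA(c)$ and $Y=\bigvee_cB(c)$, with base points $x_0$ and $y_0$. A morphism $f:c\to c'$ acts from the left on $X$ and from the right on $Y$ by
$$X\to A(c)\xrightarrow{A(f)}A(c')\hookrightarrow X,\qquad Y\to B(c')\xrightarrow{B(f)}B(c)\hookrightarrow Y,$$
where the first arrows collapse all other wedge summands to the base point. Put
$$M=\{1\}\sqcup\Mor(\CC)\sqcup(X\times Y).$$
The element $1$ is neutral, and the remaining products are
$$(x,y)(x',y')=(x,y'),\qquad f(x,y)=(fx,y),\qquad(x,y)f=(x,yf),$$
$$gf=\begin{cases}g\circ f&\text{if this composite exists in }\CC,\\(gx_0,y_0f)&\text{otherwise.}\end{cases}$$
To see that this is associative, let $\CC^0=\{1\}\sqcup\Mor(\CC)\sqcup\{0\}$ be the monoid in which undefined composites are $0$. Then $M$ embeds multiplicatively in
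$$\CC^0\times\mathrm{Map}(X,X)\times\mathrm{Map}(Y,Y)^\op.$$
Here a morphism goes to itself together with its two actions, while $(x,y)$ goes to $0$ together with the constant maps with values $x$ and $y$. The ideal $X\times Y$ consists of idempotents. Hence a non-trivial subgroup of $M$ lies in one of the endomorphism monoids of $\CC$, which proves the last assertion.

Write $R=\ZZ[M]$, $J=\ZZ[X\times Y]$ and $e=(x_0,y_0)$. The modules $Re\cong\ZZ[X]$ and $eR\cong\ZZ[Y]$ are projective, and they fit into exact sequences
$$0\to IX\to Re\to\ZZ\to0,\qquad0\to IY\to eR\to\ZZ\to0.$$
The ideal $J$ annihilates $IX$ and $IY$. The map $\ZZ\otimes_RRe\to\ZZ\otimes_R\ZZ$ is an isomorphism, and $eR\otimes_RIX=e\cdot IX=0$. The two long exact sequences thus yield, for $n\geq1$,
$$H_n(M)=\Tor_n^R(\ZZ,\ZZ)\cong\Tor^R_{n-1}(\ZZ,IX)\cong\Tor^R_{n-2}(IY,IX),$$
where $\Tor_{-1}=0$.

As a right module, $J$ is a direct sum of copies of $eR$. Therefore $J\to R$ is a projective resolution of $R/J$, and $J\otimes_RIX=0$. It follows that $R/J\otimes_R-$ takes a projective resolution of $IX$ over $R$ to a projective resolution of $IX$ over $R/J$, whence
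$$\Tor^R_*(IY,IX)\cong\Tor_*^{R/J}(IY,IX).$$
Finally, $R/J$ is obtained from the unital ring $\ZZ\CC$ by adjoining a new unit, so $R/J\cong\ZZ\times\ZZ\CC$. It acts on $IX=\bigoplus_cIA(c)$ and on $IY=\bigoplus_cIB(c)$ through the second factor, and these $\ZZ\CC$-modules are $IA$ and $IB$.\end{proof}

\begin{dfn}A graded abelian group is \emph{admissible} if it is isomorphic to $\Tor^\CC_*(IB,IA)$ for some $\CC,A,B$ as in Proposition \ref{band}, where all endomorphism monoids of $\,\CC$ are aperiodic.\end{dfn}

Finite direct sums of admissible graded groups are admissible, as one sees by taking disjoint unions of categories.

\subsection{Graphs.}\label{graphs}Let $\KK$ be the category with two objects and two parallel arrows $s,t:1\rightrightarrows0$. A functor $G$ from $\KK$ to non-empty finite sets is a finite directed graph with at least one edge. The constant right module $\ZZ$ has the projective resolution
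$$0\to\ZZ\KK(-,1)\xrightarrow{t-s}\ZZ\KK(-,0)\to\ZZ\to0.$$
Hence the derived tensor product of $\ZZ$ and $IG$ over $\KK$ is the complex
$$c(G)=\big(IG(1)\xrightarrow{t-s}IG(0)\big),$$
placed in degrees $1$ and $0$.

\begin{lma}\label{low}The group $\ZZ/m$ $(m\geq1)$, placed in degree $0$ or $1$, is admissible. So is the group $\ZZ$, placed in degree $0$, $1$ or $2$.\end{lma}

\begin{proof}Given graphs $G$ and $G'$, take $\CC=\KK\times\KK^\op$, $A(i,j)=G(i)$ and $B(i,j)=G'(j)$. Since $IA$ and $IB$ are external tensor products of $\ZZ$-free modules, $\Tor_*^\CC(IB,IA)$ is the homology of $c(G)\otimes c(G')$.

For a single edge with two distinct ends, $c(G)$ is $\ZZ$ in degree $0$. For a single vertex with two loops, it is $\ZZ$ in degree $1$. For a directed cycle of length $m$, it is multiplication by $g-1$ on the augmentation ideal of a cyclic group $\langle g\rangle$ of order $m$; this map is injective with cokernel $\ZZ/m$. Tensor products of two such complexes give all the groups listed.\end{proof}

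\section{Recognizable matrices.}

Let $\Sg$ be a non-empty finite alphabet. For an abelian group $Q$ and a set $W$, we abbreviate $Q\otimes\ZZ[W]$ to $Q[W]$. The following notion is that of a recognizable series over the alphabet $\Sg\times\Sg$, cf. \cite{BR}.

\begin{dfn}\label{rec}A sequence of endomorphisms $\Theta_k$ of $\,\ZZ[\Sg^k]$, $k\geq0$, is \emph{recognizable} if there are a finitely generated free abelian group $Q$, an element $\rho\in Q$, a linear form $\lambda:Q\to\ZZ$ and endomorphisms $\mu(a,b)$ of $Q$, for $a,b\in\Sg$, such that the entries of $\,\Theta_k$ are
$$\Theta_k(a_1\cdots a_k,\,b_1\cdots b_k)=\lambda\,\mu(a_k,b_k)\cdots\mu(a_1,b_1)\,\rho.$$\end{dfn}

\begin{rmk}\label{regular}Integer linear combinations of recognizable sequences are recognizable: take the direct sum of the groups $Q$. Call a relation between words of equal length \emph{regular} if it is accepted by a finite automaton reading both words simultaneously. The $0/1$-matrices of a regular relation form a recognizable sequence: take $Q$ free on the states of a deterministic automaton.

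We may always assume that $Q/\ZZ\rho$ is free and $\rho\neq0$. Indeed, we can replace $Q$ by $Q\oplus\ZZ$ and $\rho$ by $(\rho,1)$, letting $\lambda$ and the $\mu(a,b)$ vanish on the new summand.\end{rmk}

\begin{prp}\label{automata}For a recognizable sequence $(\Theta_k)$, the direct sum over $k\geq0$ of the groups $\coker\Theta_k$, placed in degree $k+2$, and $\ker\Theta_k$, placed in degree $k+3$, is admissible.\end{prp}

The category used in the proof will be $\LL\times\LL\times\KK$. Each factor $\LL$ provides a resolution indexed by words, the differential transfers letters from one word to the other, and the factor $\KK$ allows us to express integer matrices by maps of sets. We fix $Q,\rho,\lambda,\mu$, normalized as in Remark \ref{regular}.

\subsection{The category $\LL$.}\label{L}This category has two objects $o,p$ and morphism sets
$$\LL(p,p)=\{1\}\sqcup\Sg\sqcup\{z\},\quad\LL(p,o)=\{\sharp,z'\},\quad\LL(o,o)=\{1\},\quad\LL(o,p)=\emptyset.$$
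The composite of two non-identity morphisms is $z$ or $z'$, according to its codomain. The endomorphism monoids of $\LL$ are aperiodic.

Let $S_o$ (resp. $S_p$) be the right module with value $\ZZ$ at $o$ (resp. at $p$) and value $0$ at the other object, on which all non-identity morphisms act as zero. Since $z$ is idempotent, the representable module $\ZZ\LL(-,p)$ is the direct sum of the projective modules
$$F=(1-z)\,\ZZ\LL(-,p)\qquad\text{and}\qquad F'=z\,\ZZ\LL(-,p).$$
There are exact sequences
$$0\to S_p\oplus F'\to\ZZ\LL(-,o)\to S_o\to0,\qquad0\to S_p[\Sg]\to F\to S_p\to0.$$
In the first one, the kernel has basis $\sharp-z',\,z'$. In the second one, it has basis $a-z$, $a\in\Sg$. Splicing them gives a projective resolution
$$\cdots\to F[\Sg^2]\to F[\Sg]\to F\oplus F'\to\ZZ\LL(-,o)$$
of $S_o$. If $V$ is a left module on which $z$ acts as zero, then $z'=\sharp z$ acts as zero as well, $F'\otimes_\LL V=0$ and $F\otimes_\LL V=V(p)$. The tensor product of the resolution with $V$ is then
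\begin{equation}\label{stack}\cdots\to V(p)[\Sg^2]\to V(p)[\Sg]\to V(p)\xrightarrow{\ \sharp\ }V(o).\end{equation}
Here $V(p)[\Sg^i]$ has degree $i+1$. For $i\geq1$, the differential removes the letter at one fixed end of the word and lets it act on the coefficient.

\subsection{A module over $\LL\times\LL$.}\label{V}Define a left module $V$ by
$$V(p,p)=Q\oplus Q[\Sg],\qquad V(o,p)=Q/\ZZ\rho,\qquad V(p,o)=\ZZ,\qquad V(o,o)=0.$$
The morphisms $(a,1),(1,b),(\sharp,1),(1,\sharp)$ with domain $(p,p)$, where $a,b\in\Sg$, will be called \emph{active}. They vanish on the summand $Q[\Sg]$, and they act on $x\in Q$ by
\begin{align*}(a,1)\,x&=x\otimes a,&(\sharp,1)\,x&=x\bmod\ZZ\rho,\\
(1,b)\,x&=-\sum_{a\in\Sg}\mu(a,b)x\otimes a,&(1,\sharp)\,x&=\lambda x.\end{align*}
All other non-identity morphisms act as zero. This defines a functor. Indeed, a composite of two non-identity morphisms is neither an identity nor active, and the composite of their actions is zero.

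\begin{lma}\label{lift}There is a functor $G$ from $\LL\times\LL$ to finite graphs with at least one edge, such that $H_0(c(G))=0$ and $H_1(c(G))\cong V$ as left modules.\end{lma}

\begin{proof}Choose bases of $Q$, $Q[\Sg]$, $Q/\ZZ\rho$ and $\ZZ$. Let $m\geq1$ bound the $\ell^1$-norms of the images of the basis elements of $Q$ under the active morphisms.

Each of the four graphs has a base vertex carrying a base loop. For each basis element of $Q[\Sg]$, $Q/\ZZ\rho$ and $\ZZ$, attach one further loop at the base vertex of $G(p,p)$, $G(o,p)$ and $G(p,o)$ respectively. For each basis element $x$ of $Q$, attach to the base vertex of $G(p,p)$ a cycle consisting of $m$ forward and $m$ backward edges. These graphs are connected, and $c(G)$ is their cellular chain complex relative to the base loop. So $H_0(c(G))=0$, and $H_1(c(G))=V$ on objects, where $x$ corresponds to the sum of its forward edges minus the sum of its backward edges.

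A non-identity morphism $f$ will send all vertices to the base vertex. If $f$ is not active, it sends all edges to the base loop. Suppose that $f$ is active, and write $fx=\sum_yn_yy$ in the chosen basis, for each basis element $x$ of $Q$. For each $y$, send $n_y$ forward edges of the cycle of $x$ to the loop of $y$ if $n_y>0$, and $-n_y$ backward edges if $n_y<0$. By the choice of $m$, disjoint sets of edges can be used for different $y$. Send all remaining edges of $G(p,p)$ to the base loop.

The composite of the maps assigned to two non-identity morphisms sends all edges to the base loop. Hence $G$ is a functor, and by construction it induces $V$ on $H_1$.\end{proof}

\emph{Proof of Proposition \ref{automata}.} Put $\CC=\LL\times\LL\times\KK$. Let $A$ be the set-valued functor on $\CC$ which corresponds to the functor $G$ of Lemma \ref{lift}. Let $B$ be the contravariant functor which is constant with value a two-element set on $\{(o,o)\}\times\KK$, and whose other values are one-element sets. This makes sense because $\LL(o,p)$ is empty.

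The module $IB$ is the external tensor product of $S_o$, $S_o$ and $\ZZ$. We resolve it by the tensor product of the resolutions of \ref{L} and \ref{graphs}. By Lemma \ref{lift}, the inclusion of $V$, placed in degree $1$, into $c(G)$ is a quasi-isomorphism. Hence
$$\Tor_{j+1}^\CC(IB,IA)\cong H_j(D)\qquad(j\in\ZZ),$$
where $D$ is the total complex obtained by applying (\ref{stack}) to $V$ in both variables. We let the differential remove the last letter of the first word, and the first letter of the second word.

By the definition of $V$, the differential of $D$ vanishes except on the terms coming from the summand $Q$ of $V(p,p)$. Therefore $D$ is the direct sum over $k\geq0$ of the two-term complexes
$$d_k:\bigoplus_{i=0}^kQ[\Sg^i\times\Sg^{k-i}]\longrightarrow(Q/\ZZ\rho)[\Sg^k]\ \oplus\ \bigoplus_{i=1}^k(Q[\Sg])[\Sg^{i-1}\times\Sg^{k-i}]\ \oplus\ \ZZ[\Sg^k],$$
with source in degree $k+2$ and target in degree $k+1$. Identify each summand of the source with $Q[\Sg^k]$ by concatenating the two words. Do the same for the middle summands of the target, inserting the letter from $Q[\Sg]$ between the two words. Let $\mu_i$ be the endomorphism of $Q[\Sg^k]$ given by
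$$\mu_i(x\otimes b_1\cdots b_k)=\sum_{a\in\Sg}\mu(a,b_i)x\otimes b_1\cdots b_{i-1}\,a\,b_{i+1}\cdots b_k.$$
The formulas of \ref{V} now read
$$d_k(w_0,\dots,w_k)=(w_0\bmod\rho,\ \ w_1-\mu_1w_0,\ \dots,\ w_k-\mu_kw_{k-1},\ \ \lambda w_k),$$
up to a Koszul sign on each block. The summands and the blocks between them form a single zigzag, so these signs can be removed by changing the signs of some summands.

The first $k+1$ components of $d_k$ together form a surjective map. Its kernel consists of the tuples with $w_0=\rho\otimes w$ and $w_i=\mu_i\cdots\mu_1w_0$, where $w\in\ZZ[\Sg^k]$. This kernel is thus a copy of $\ZZ[\Sg^k]$, on which the last component of $d_k$ is
$$w\longmapsto\lambda\,\mu_k\cdots\mu_1(\rho\otimes w)=\Theta_kw.$$
Consequently $\ker d_k\cong\ker\Theta_k$ and $\coker d_k\cong\coker\Theta_k$. These groups contribute to $\Tor^\CC_*(IB,IA)$ in degrees $k+3$ and $k+2$ respectively.\qed

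\section{Linearization of computations.}

One step of a Turing machine is a regular relation between configurations. We use this to express a matrix computable in linear space as a Schur complement of a recognizable one. A clock ensures that configurations which do not belong to any actual computation contribute nothing to the kernel or the cokernel.

\begin{prp}\label{linear}Let $(P_n)_{n\geq2}$ be computable in linear space. Then there is a recognizable sequence $(\Theta_k)$ such that $\Theta_0=1$ and
$$\ker\Theta_k\cong\ker P_{k+4},\qquad\coker\Theta_k\cong\coker P_{k+4}\qquad\text{for all }k\geq1.$$\end{prp}

\begin{proof}Choose $r\geq2$ so large that, for all $k\geq1$, the number $r^k$ exceeds both the size of $P_{k+4}$ and the absolute values of its entries. Let $\Omega=\{0,\dots,r-1\}$, and identify $\Omega^k$ with $\{0,\dots,r^k-1\}$ by expansion in base $r$. Enlarge $P_{k+4}$ by an identity block to an endomorphism $P'_k$ of $\ZZ[\Omega^k]$. For $u,v,w\in\Omega^k$, let $\varepsilon(u,v,w)$ be the sign of $P'_k(u,v)$ if $w<|P'_k(u,v)|$, and $0$ otherwise. Then
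\begin{equation}\label{sum}P'_k(u,v)=\sum_{w\in\Omega^k}\varepsilon(u,v,w).\end{equation}

The function $\varepsilon$ can be computed in space $O(k)$. By the usual reduction to one tape and tape compression \cite{HU}, it is computed by a deterministic machine which halts on every input and uses exactly $k$ cells. Initially, the $i$-th cell contains the triple $(u_i,v_i,w_i)$, and the two end cells are marked. Record the state of the machine in the cell under its head. Configurations are then words in $\Gamma^k$, for a fixed finite alphabet $\Gamma$ with at least two letters. We write $\iota(u,v,w)$ for the initial configuration, and $c\mapsto c^+$ for the partial map which performs one step. The latter is undefined on halting configurations and on words which are not configurations. Put $\sigma(c)=\pm1$ if $c$ is a halting configuration whose state announces the output $\pm1$, and $\sigma(c)=0$ for all other words $c$.

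Let $Z_k=\Omega^k\times\Gamma^k\times\Gamma^k$. We read the last component, the clock, as an integer $j$ with $0\leq j<|\Gamma|^k$. Define homomorphisms
\begin{align*}\alpha&:\ZZ[\Omega^k]\to\ZZ[Z_k],&\alpha(v)&=\sum_{u,w\in\Omega^k}(u,\iota(u,v,w),0),\\
N&:\ZZ[Z_k]\to\ZZ[Z_k],&N(u,c,j)&=(u,c^+,j+1),\\
\beta&:\ZZ[Z_k]\to\ZZ[\Omega^k],&\beta(u,c,j)&=\sigma(c)\,u,\end{align*}
where $N(u,c,j)=0$ if $c^+$ is undefined or $j+1=|\Gamma|^k$. Because of the clock, $N$ is nilpotent, so $1-N$ is invertible over $\Z Z$.

A halting computation never repeats a configuration, so it takes fewer than $|\Gamma|^k$ steps. Therefore
$$\beta(1-N)^{-1}(u,\iota(u,v,w),0)=\sum_{j\geq0}\beta N^j(u,\iota(u,v,w),0)=\varepsilon(u,v,w)\,u.$$
By (\ref{sum}), this gives $\beta(1-N)^{-1}\alpha=P'_k$. On $\ZZ[\Omega^k]\oplus\ZZ[Z_k]$ we thus have the factorization
\begin{equation}\label{schur}\begin{pmatrix}0&\beta\\-\alpha&1-N\end{pmatrix}=
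\begin{pmatrix}1&\beta(1-N)^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}P'_k&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\alpha&1-N\end{pmatrix},\end{equation}
whose outer factors are invertible.

Take $\Sg=\Omega\sqcup(\Omega\times\Gamma\times\Gamma)$. For $k\geq1$, the sets $\Omega^k$ and $Z_k$ are disjoint subsets of $\Sg^k$. Let $\Theta_k$ be the left-hand side of (\ref{schur}) on their span, and the identity on all other words. Put $\Theta_0=1$. By (\ref{schur}), the kernels and cokernels are as required.

It remains to check recognizability. The matrices $\alpha$ and $N$, the positive and negative parts of $\beta$, and the identity blocks are $0/1$-matrices of relations between words of equal length. Each of these relations is regular. Indeed, a finite automaton can test the equality of two tracks, recognize an initial configuration with given second input, read off the state of a halting configuration, verify one step of the machine, and verify that the clock is zero or has been increased by one. Remark \ref{regular} now applies.\end{proof}

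\section{Proof of the main theorems.}

\emph{Proof of Theorem \ref{main}.} For $n\geq2$, let $E_n$ be the graded group with $\coker P_n$ in degree $n-2$ and $\ker P_n$ in degree $n-1$. By Proposition \ref{band}, it suffices to show that $\bigoplus_{n\geq2}E_n$ is admissible.

Propositions \ref{linear} and \ref{automata} show that $\bigoplus_{n\geq5}E_n$ is admissible. Since admissibility is preserved by finite direct sums, it remains to treat $E_2$, $E_3$ and $E_4$ separately. For the same reason, the Smith normal form reduces each of them to the case of a $1\times1$-matrix $(m)$ with $m\geq0$. For $n=2,3$, this case is covered by Lemma \ref{low}. For $n=4$, apply Proposition \ref{automata} to an alphabet with one letter and the recognizable sequence given by $\Theta_0=m$ and $\Theta_k=1$ for $k\geq1$.\qed\vspace{1ex}

\emph{Proof of Theorem \ref{torsion}.} The implications (i)$\implies$(ii)$\implies$(iii) are trivial. Since kernels of integer matrices are torsion-free, (iv)$\implies$(i) follows from Theorem \ref{main}.

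For (iii)$\implies$(iv), let $\partial_{n+1}:C_{n+1}\to C_n$ be the differential of the unnormalized chain complex of the nerve of $\CC$. In the exact sequence
$$0\to H_n(B\CC)\to\coker\partial_{n+1}\to\mathrm{im}\,\partial_n\to0,$$
the last group is free. Hence $\tors H_n(B\CC)\cong\tors\coker\partial_{n+1}$.

Choose an integer $h\geq2$ with $h\geq|\Mor(\CC)|$, and encode tuples of morphisms by integers written in base $h$. Put $q=h^2$, and extend $\partial_{n+1}$ by zero rows and columns to a square matrix $P_n$ of size $q^n$. This does not change the torsion of the cokernel. To compute an entry of $P_n$, one checks whether the two indices encode composable tuples, of lengths $n$ and $n+1$ respectively. If so, one compares the first with each of the $n+2$ faces of the second and adds up the signs. This requires space $O(n)$.\qed

\end{document}
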